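\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\bb}{{\bf b}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\tk}{\tilde k}
\newcommand{\tM}{\tilde M}
\newcommand{\hs}{\hat s}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sub}[2]{\par\medskip\noindent{\bf #1.} {\sc #2.}\ }

\begin{document}

\begin{center}
{\Large Space-time density of Brownian first hitting of a ball:\\
light, shadow and large dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

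\bigskip
\noindent{\it running head}: Brownian hitting of a ball, uniformly in the dimension

\smallskip
\noindent{\it key words}: caloric measure, Brownian hitting time and site, Airy function, high dimension

\smallskip
\noindent{\it AMS Subject classification}: Primary 60J65, Secondary 35K08, 41A60.

\begin{abstract}
Brownian motion in $\R^d$ started at $\x$ first hits the unit ball at a time $t$ and a site $\xi$. We find the asymptotic form of the joint density of $(t,\xi)$ as $d+|\x|/t\to\infty$, with no other restriction on $d$, $\x$, $t$ or $\xi$. The sphere divides into a lit part and a shadow, and the transition between them is given by an Airy integral. The shadow shrinks as $d$ grows and disappears when $(d-2)t$ reaches $2(|\x|+1)$. For starting points away from the sphere the relative error is $O((d+|\x|/t)^{-1/3})$ on the whole sphere, and this order is exact. Close to the sphere there is one further regime, governed by the area under a Bessel bridge.
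\end{abstract}

\section{Introduction}

For the heat equation outside the unit ball of $\R^d$, the lateral part of caloric measure is the joint law of the time $t$ and the site $\xi$ at which Brownian motion started at $\x$ first reaches the ball. Expansions of this law in spherical harmonics are known \cite{We,HM}. They describe it well when $v=|\x|/t$ is bounded, but for large $v$ the density is exponentially smaller than the terms of the series on most of the sphere. Uchiyama \cite{U1} treated the case $v\to\infty$ for fixed $d$ and $t>1$. He obtained the asymptotic form of the density on the hemisphere facing $\x$, up to distance $v^{-1/3}$ from the equator. Within that distance he found its order of magnitude, and beyond it an upper bound. His later papers give weak limits for general bounded sets \cite{U2} and bounds for the killed transition density behind an obstacle \cite{U3}.

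In this paper we give the asymptotic form on the whole sphere, for all times and all starting points, uniformly in the dimension. The only requirement is that $d+v$ be large. The dimension changes the picture. Light and shadow are separated by the sign of $\frac12d-1+(\x\cdot\xi-1)/t$, so that when $d$ is comparable with $v$ the dividing line lies far behind the equator. When $d$ is comparable with $1/t$ and $\x$ is within $O(\sqrt t)$ of the sphere, a transition law appears that has no counterpart in fixed dimension.

That Airy functions govern such problems is a classical idea. The transition function below is Fock's function from diffraction theory \cite{F}, and taking a residue at the first zero of a Bessel function in its order is the method of Watson and Fock. For the heat kernel outside a convex body, with fixed end points, fixed dimension and $t\to0$, the Airy correction goes back to Buslaev \cite{B}; see Ikeda and Kusuoka \cite{IK} and, for the Neumann condition, Hsu \cite{H}. The same function describes Brownian motion above a parabola \cite{G,GLT}, and we use this result. Fluctuations of paths pressed against a curved barrier are studied in \cite{FS,VSN}. Our task is to obtain estimates that do not deteriorate in any of the four variables.

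\section{Notation and Main Results}

We first fix notation and recall three known results, and then state the theorems.

\sub{2.1}{Notation}
Let $B_t$ be a standard Brownian motion in $\R^d$, $d\ge2$, started at $\x$ with $x=|\x|>1$, and let $\sigma$ be its hitting time of the unit sphere. For $|\xi|=1$ let $\theta\in[0,\pi]$ be the angle between $\xi$ and $\x$, and let $|d\xi|$ be surface measure. With $p^{(d)}_t(r)=(2\pi t)^{-d/2}e^{-r^2/2t}$ put
\[
h=\frac{P_\x[B_\sigma\in d\xi,\ \sigma\in dt]}{|d\xi|\,dt},\qquad
q=\frac{P_\x[\sigma\in dt]}{dt},\qquad
W=\frac{h}{p^{(d)}_t(|\x-\xi|)}.
\]
Thus $h/q$ is the density of the hitting site given $\sigma=t$. For a ball of radius $a$ the joint density is $a^{-d-1}h(x/a,t/a^2,\theta)$. We write
\begin{gather*}
\nu=\frac d2-1,\qquad v=\frac xt,\qquad m=\nu+\frac{x\cos\theta-1}{t},\\
\ell=\sqrt{x^2-1},\qquad \phi_*=\arccos\frac1x,\qquad b=\ell-\phi_*.
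\end{gather*}
We call $\{m\ge0\}$ the {\it lit part} of the sphere and $\{m\le 0\}$ the {\it shadow}. For $d=2$ these words have their geometric meaning.

Let $a_1=-2.338\ldots$ be the largest zero of the Airy function $\Ai$; the other zeros are less than $-4$. Define
\begin{gather*}
f(\zeta)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{e^{\zeta u}}{\Ai(u)}\,du,\qquad
\Phi(z)=\tfrac12e^{z^3/3}f(-z),\\
A_\la(u)=e^{\frac23\la^3+\la u}\Ai(u+\la^2).
\end{gather*}
The letter $\beta$ denotes a linear Brownian motion. Unless the contrary is said, the positive constants $c,C$ and those implied by $O$ and $\asymp$ are {\it absolute}. In particular they do not depend on $d$.

\sub{2.2}{Known results}
The theorem we improve is the following.

\medskip\noindent
{\bf Theorem A} (\cite[Theorem 2.4]{U1}). {\it Fix $d$. Uniformly for $t>1$, as $v\to\infty$, the quantity $(2\pi/v)^{(d-1)/2}e^{v(1-\cos\theta)}h/q$ equals $\cos\theta\,[1+O(1/(v\cos^3\theta))]$ if $\theta\le\frac\pi2-v^{-1/3}$, and is $\asymp v^{-1/3}$ if $|\theta-\frac\pi2|\le v^{-1/3}$.}

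\medskip\noindent
{\bf Theorem B} (\cite{BMR}; see \cite[Theorem B]{U1}). {\it Fix $d$. Then}
\[
q=\frac{x-1}{\sqrt{2\pi t^3}}\,e^{-(x-1)^2/2t}\,x^{-(d-1)/2}\,[1+O(1/v)].
\]
The constants in these two theorems depend on $d$. Theorem A is not used in our proofs, and Theorem B is used only for Corollary \ref{c2}.

\medskip\noindent
{\bf Theorem C} (\cite{G}; \cite[Theorem 3.1(i)]{GLT}, after scaling). {\it For $z\in\R$ and $\beta_0=0$,}
\[
2\Phi(z)=\frac{\partial}{\partial y}P\big[y+\beta_s+zs+\tfrac14s^2>0\ \text{for all }s>0\big]\Big|_{y=0+}.
\]

By Hopf's lemma $\Phi$ and $f$ are therefore positive. By comparison of drifts, $\Phi(z)$ increases and $\Phi(z)/z$ decreases for $z>0$. Moving the line of integration to $\re u=-3$ gives $f(\zeta)=e^{a_1\zeta}/\Ai'(a_1)+O(e^{-3\zeta})$. We shall use
\begin{equation}\label{fPhi}
f(\zeta)\asymp e^{a_1\zeta}\quad(\zeta\ge0),\qquad \Phi(z)=z+O(z^{-2})\quad(z\ge1).
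\end{equation}
The second relation is verified in Section 3.2.

\sub{2.3}{The joint density}
In the lit part put
\[
\La=(2\ell^2/t^2)^{1/3},\qquad \mu=m+\La,\qquad \e=\frac v{\mu^2}+\frac1\mu,\qquad W_0=\La\,\Phi(m/\La).
\]
Note that $W_0\asymp\mu$.

\begin{Thm}\label{t1}
If $m\ge0$ and $\e\le c$, then
\[
h=p^{(d)}_t(|\x-\xi|)\,W_0\,\big(1-x^{-2W_0}\big)\,[1+O(\e)].
\]
\end{Thm}

For fixed $d$ and $t>1$, this and (\ref{fPhi}) give back the first half of Theorem A with its error term.

In the shadow, let $k$ be the positive root of
\begin{equation}\label{k}
\frac bk+\int_0^\theta\frac{d\vartheta}{Q(\vartheta)}=t,\qquad
Q(\vartheta)=\Big(k^2+\frac{\nu^2}{\sin^2\vartheta}\Big)^{1/2}.
\end{equation}
It is unique, since the left side decreases from $\infty$ to $0$. Put
\begin{gather*}
\phi=kt-b,\qquad V_1=\int_0^\theta\frac{d\vartheta}{Q(\vartheta)^3},\qquad V=V_1+\frac b{k^3},\\
M=(k/2)^{1/3},\qquad \zeta=M(\phi-\phi_*),\qquad \la=M\ell,\qquad N=M\phi .
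\end{gather*}
For $d=2$ we have $\phi=\theta$, and $kt$ is the length of the shortest path from $\x$ to $\xi$ outside the disc.

Let $J(\tau)$ be $e^{-\nu^2\tau/2}$ times the transition density, relative to $|d\xi|$, of Brownian motion on the unit sphere between points at distance $\theta$. Its Laplace transform $G(z)=\int_0^\infty e^{-z\tau}J(\tau)d\tau$ is the classical Green function of the sphere:
\begin{equation}\label{G}
G(k^2/2)=\frac{|\Gamma(\nu+ik)|^2}{(4\pi)^\nu\sqrt\pi\,\Gamma(\nu+\frac12)}\;
{}_2F_1\Big(\nu+ik,\nu-ik;\nu+\frac12;\cos^2\frac\theta2\Big).
\end{equation}

\begin{Thm}\label{t2}
If $m\le0$ and $N\ge C$, then
\begin{equation}\label{sh}
h=\frac{2M^4}{\sqrt{2\pi V}}\;x^{-\nu}\,G(k^2/2)\,e^{k^2t/2-kb}\,A_\la(a_1)\,f(\zeta)\,[1+O(1/N)].
\end{equation}
\end{Thm}

One regime escapes both theorems.

\begin{Thm}\label{t3}
Let $t\to0$ while $y=\ell^2/(2\sqrt t)$ and $m\sqrt t$ stay bounded. Then, uniformly in $d$, $x$ and $\theta$,
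\[
h\sim p^{(d)}_t(|\x-\xi|)\,\frac{\ell^2}{2t}\,
E\Bigg[\frac{p^{(1)}_{(2+\cos\theta)/36}\big({\cal A}-\frac13y-\frac16m\sqrt t\big)}{p^{(1)}_{1/12}\big({\cal A}-\frac12y\big)}\Bigg],
\]
where ${\cal A}$ is the area under a three-dimensional Bessel bridge from $0$ to $y$ on $[0,1]$.
\end{Thm}

In this regime $1-\cos\theta=\nu t+O(\sqrt t)$. So the two variances agree in the limit when $d$ is fixed, and differ when $d\asymp1/t$. We do not obtain a rate in Theorem \ref{t3}.

\begin{Cor}\label{c1}
{\rm (i)} Every sequence $(d,x,t,\theta)$ with $d+v\to\infty$ has a subsequence along which either $m\ge0$ and $\e\to0$, or $m\le0$ and $N\to\infty$, or the hypothesis of Theorem \ref{t3} holds.

{\rm (ii)} Let $x_0>1$. For $x\ge x_0$ and $d+v$ large, Theorems \ref{t1} and \ref{t2} give $h$ for every $\theta\in[0,\pi]$ with relative error $O((d+v)^{-1/3})$, the constants depending only on $x_0$. This error is not $o((d+v)^{-1/3})$, even for $d=2$.
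\end{Cor}

If $d+v$ stays bounded, the only possible large parameter is $t$, and that case is settled by Theorem 2.3 and Theorem A of \cite{U1}. The asymptotic description of $h$ is thus complete. In the setting of our Theorem A it reads as follows.

\begin{Cor}\label{c2}
Fix $d$, and put $M_v=(v/2)^{1/3}$, $\delta=\theta-\frac\pi2$ and $I(r)=\sqrt{2\pi r}\,e^{-r}I_{\nu-1/2}(r)$. Uniformly for $t\ge1$ and $\theta\in[0,\pi]$, as $v\to\infty$,
\[
\frac hq=\Big(\frac v{2\pi}\Big)^{\frac{d-1}2}\,\frac{1+O(v^{-1/3})}{M_v}\times
\begin{cases}
e^{-v(1-\cos\theta)}\,\Phi(M_v\cos\theta)&(\delta\le0),\\[2mm]
e^{-v(1+\delta)-\delta^2/2t}\,f(M_v\delta)\,\dfrac{I(v(\pi-\theta))}{2\sin^\nu\theta}&(\delta\ge0).
\end{cases}
\]
The constant depends on $d$, and the value at $\theta=\pi$ is taken by continuity.
\end{Cor}

Section 3 proves Theorems \ref{t1} and \ref{t3} by following the radial part of a Brownian bridge. Section 4 estimates the angular and radial Laplace transforms in the skew product representation, and Section 5 inverts them to prove Theorem \ref{t2}. The corollaries are deduced in Section 6.

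\section{Proofs of Theorems \ref{t1} and \ref{t3}}

\sub{3.1}{The Brownian bridge}
In this section $B$ is a Brownian bridge of duration $t$ from $\z$ to $\y$. Let $S(\z,\y,t)$ be the probability that it avoids the closed unit ball. This is symmetric in $\z$ and $\y$. Since $h$ is half the normal derivative of the Dirichlet heat kernel,
\begin{equation}\label{WS}
W=\lim_{r\downarrow1}\frac{S(r\xi,\x,t)}{2(r-1)}.
\end{equation}
The process $S(B_s,\y,t-s)$, stopped on the sphere, is a martingale that vanishes there. When $\y=\xi$ the same is true, for $s\le t/2$, of $W$ evaluated at the starting point $B_s$ and the time $t-s$.

Put $n(\z,\y,t)=\nu+(\z\cdot\y-1)/t$, so that $m=n(\xi,\x,t)$, and put $n_s=n(B_s,\y,t-s)$. By It\^o's formula,
\begin{align}
d|B_s|&=d\beta_s+\Big(n_s+\frac12-\frac{|B_s|^2-1}{t-s}\Big)\frac{ds}{|B_s|},\label{sde1}\\
n_s&=n_0+\frac{(|\y|^2-1)s}{t(t-s)}+Z_s,\qquad d\langle Z\rangle_s=\frac{|\y|^2ds}{(t-s)^2},\label{sde2}
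\end{align}
where $Z$ is a martingale. Let $Y_s=\frac12(|B_s|^2-1)$ and $\bb_s=B_s-EB_s$. Then
\begin{align}
EY_{rt}&=Y_0(1-r)^2+(n_0+1)\,t\,r(1-r)+Y_t\,r^2\qquad(0\le r\le1),\label{mean}\\
Y_s-EY_s&=EB_s\cdot\bb_s+\tfrac12\big(|\bb_s|^2-E|\bb_s|^2\big).\label{fluc}
\end{align}

\sub{3.2}{Two lemmas}
For $0\le z\le1$ put $\gamma(s)=z+\frac12(1-z)^3s$. Let $H(X,s)$ be the probability that a linear Brownian motion with drift $\gamma$, started from $X$ at time $s$, never hits $0$. If $z=1$, then $H=1-e^{-2X}$. If $z<1$, Theorem C and scaling give
\begin{equation}\label{H0}
\partial_XH(0,0)=2(1-z)\,\Phi\big(z/(1-z)\big).
\end{equation}

\begin{Lem}\label{l1}
Let $\e$ be small and $L=\e^{-1/20}$. Let $X$ and $D$ be continuous semimartingales with $0<X_0\le L$ and $D_0=O(\e\bar X)$, where $\bar X=X_0\wedge1$. Let $T$ be the first time $s$ at which $X_s\in\{0,L\}$, or $|D_s|=\frac1{10}$, or $s=L^2$. Suppose that up to time $T$
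\[
dX_s=d\beta_s+\big[\gamma(s)+D_s+O\big(\e(1+X_s)(1+s)\big)\big]ds,
\]
that $D$ has drift $O(\e(1+s))$, and that $d\langle D\rangle_s\le C\e^2ds$. Then
\[
P[0<X_T<L]=O(\e\bar X),\qquad P[X_T=L]=H(X_0,0)+O(\e\bar X).
\]
If $D$ is a martingale, then also $E[D_T;X_T=L]=O(\e\bar X)$.
\end{Lem}

\begin{proof}
For $s\le1$ the drift of $X$ is at most $2$, so $P[T\ge s]\le C\bar Xs^{-1/2}$. Hence $E[T\wedge s]\le C(1+s)\bar X$ for all $s$. For $s\ge1$ we have $\gamma(s)\ge0.45$, so the drift of $X$ is at least $\frac14$ and $e^{-X_s/4+s/32}$ is a supermartingale. These two facts give
\begin{equation}\label{two}
ED_{T\wedge s}^2\le C\e^2(1+s)^4\bar X,\qquad
E[e^{-X_s/4};T\ge s]\le C(1+s^{-1/2})e^{-s/32}\bar X .
\end{equation}
Taking $s=L^2$ proves the first assertion.

Since $\int_s^{s+r}\gamma\ge(r-1)/4$, we have $1-H\le Ce^{-X/2}$. The interior and boundary gradient estimates for $\partial_sH+\frac12\partial_X^2H+\gamma\partial_XH=0$, on cylinders of radius $1/(1+s)$, then give $|\partial_XH|\le C(1+s)e^{-X/2}$. So the drift of $H(X_s,s)$ is at most
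\[
C(|D_s|+\e)(1+s)^2e^{-X_s/4}
\]
in absolute value. When $D$ is a martingale the same bound holds for the drift of $D_sH(X_s,s)$. By (\ref{two}) and the Schwarz inequality, the integral of this bound over $[0,T]$ has expectation $O(\e\bar X)$. As $H(0,\cdot)=0$, $H(L,\cdot)=1+O(\e)$ and $H(X_0,0)\le C\bar X$, the other assertions follow.
\end{proof}

The second bound of (\ref{two}) also holds for Brownian motion with drift exactly $\gamma$, stopped only at $0$. For $z\ge\frac12$, It\^o's formula for $1-e^{-2zX_s}$ then shows that $H(X_0,0)=1-e^{-2zX_0}+O((1-z)^3X_0)$. With (\ref{H0}) this proves the second relation of (\ref{fPhi}).

\begin{Lem}\label{l2}
Under the hypothesis of Theorem \ref{t1}, put $L=\e^{-1/20}$ and suppose $x-1\ge L/(4\mu)$. If $t/2\le t'\le t$, $|\z|-1\ge L/\mu$ and $n(\z,\x,t')\ge m-\mu/10$, then $S(\z,\x,t')\ge1-C\e$.
\end{Lem}

\begin{proof}
Put $\rho=s\wedge(t'-s)$. We first check that
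\begin{equation}\label{low}
EY_s\ge c\,(L/\mu+\mu\rho+\La^3s^2).
\end{equation}
The two outer terms of (\ref{mean}) add up to at least $c(L/\mu+\La^3s^2)$. If $m\ge\mu/5$, the middle term is at least $\mu\rho/20$. Otherwise it is at least $-\mu s/10$; but then $\La\ge\frac45\mu$, so $\mu s\le CL^{-1/2}(L/\mu+\La^3s^2)$. This proves (\ref{low}).

The vectors $EB_s$ lie in a fixed plane; let pr be the projection onto it. Since $|EB_s|^2+E|\bb_s|^2=1+2EY_s$, formula (\ref{fluc}) gives
\[
|Y_s-EY_s|\le\sqrt{1+2EY_s}\;\Xi_s,\qquad
\Xi_s=|{\rm pr}\,\bb_s|+\frac{\big||\bb_s|^2-E|\bb_s|^2\big|}{(E|\bb_s|^2)^{1/2}}.
\]
Write each half of $\bb$ as a time-changed Brownian motion. Doob's inequality gives $E\sup_{r\le\rho\le2r}\Xi_s^{40}\le Cr^{20}$, uniformly in $d$. So the ball is hit while $r\le\rho\le2r$ with probability at most $C(r/\underline Y^2+r/\underline Y)^{20}$, where $\underline Y$ is the infimum of $EY_s$ over those times. By (\ref{low}), the sum of these bounds over dyadic $r\le\mu^2$ is $O(L^{-20}+\mu^{-20}\log\mu)=O(\e)$.

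It remains to consider $\rho\ge\mu^2$, which requires $t\ge\mu^2$. If $d\le4$, then $\mu\le C(1+v)$, so $v$ and $x$ are large and $\La\ge1$. Then $\underline Y\ge cr^2$, and the rest of the sum is $O(1/\mu)$. If $d\ge5$, three coordinates orthogonal to the plane form a centred bridge. On each half of the time interval, read from the end point, its law has density at most $2^{3/2}$ with respect to Wiener measure. It therefore enters the unit ball while $\rho\ge\mu^2$ with probability $O(1/\mu)$.
\end{proof}

\sub{3.3}{Proof of Theorem \ref{t1}}
Let $L=\e^{-1/20}$.

{\it Step 1.} Take the bridge from $r\xi$ to $\x$, with $r$ close to $1$, and put
\[
z=m/\mu,\qquad X_s=\mu(|B_{s/\mu^2}|-1),\qquad D_s=n_{s/\mu^2}/\mu-\gamma(s).
\]
We have $\ell^2/(t^2\mu^3)=\frac12(1-z)^3$, and each of $1/\mu$, $1/(t\mu^2)$, $x/(t\mu^2)$ is at most $\e$. Hence (\ref{sde1}) and (\ref{sde2}) show that Lemma \ref{l1} applies. Stop the martingale $S$ at time $T/\mu^2$, and use (\ref{WS}) and (\ref{H0}). The bound $S\le1$ gives
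\begin{equation}\label{up}
W\le C\mu,
\end{equation}
and Lemma \ref{l2}, applied on $\{X_T=L\}$, gives
\begin{equation}\label{far}
W=W_0(1+O(\e))\qquad\text{if }\ \mu(x-1)\ge L/4 .
\end{equation}
In this case $x^{-2W_0}\le e^{-cL}$, so the theorem holds.

{\it Step 2.} Suppose $\mu(x-1)<L/4$. Then $\La^3\le CL\e^2\mu^3$. Hence $m/\mu$ is close to $1$, and $W_0=m(1+O(\e))$ by (\ref{fPhi}). Now take the bridge from $\x$ to $\xi$ and put
\[
z=1,\qquad X_s=m(|B_{s/m^2}|-1),\qquad D_s=n_{s/m^2}/m-1 .
\]
Lemma \ref{l1} applies again, and $D$ is a martingale because $|\xi|=1$.

At the space-time point reached at time $T/m^2$, the value of $m$ is $m(1+D_T)$, the bound on $\La$ persists, and the value of $\e$ has changed by a factor of at most $2$. So $W\le Cm$ there by (\ref{up}), and $W=m(1+D_T)(1+O(\e))$ on $\{X_T=L\}$ by (\ref{far}). Optional stopping for the martingale $W$ yields
\[
W=m\,(1-e^{-2X_0})(1+O(\e)).
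\]
Since $W_0\log x=X_0[1+O(\e(1+X_0))]$, the proof is complete. \qed

\sub{3.4}{Proof of Theorem \ref{t3}}
To a bridge from $\z$ to $\y$ attach the parameters $y_0=Y_0/\sqrt t$, $y_1=Y_t/\sqrt t$, $n'=n_0\sqrt t$ and $\varrho=\nu t$. All errors below are uniform as $t\to0$ with $y_0,y_1,n'$ bounded. In this range $\z\cdot\y=1-\varrho+O(\sqrt t)$, so $\varrho\le2+o(1)$.

{\it Step 1.} Suppose the parameters converge. The first term of (\ref{fluc}) is Gaussian and involves two coordinates. The second, at time $rt$ and divided by $\sqrt t$, is $\frac12\sqrt t$ times a sum of $d$ independent centred squares of standard bridges. It tends to zero if $\varrho\to0$. Otherwise $d\to\infty$ and the central limit theorem applies, with tightness given by fourth moments. Thus $Y_{rt}/\sqrt t$ converges in law in $C[0,1]$ to a Gaussian process. By (\ref{mean}) its mean is
\[
y_0(1-r)+y_1r+(n'-y_0-y_1)\,r(1-r).
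\]
For $r\le r'$ its covariance is
\begin{multline*}
r(1-r')\big[1-\varrho\{r(1-r')+r'(1-r)\}\big]+\varrho\,r^2(1-r')^2\\
=r(1-r')-\varrho\,r(1-r)\,r'(1-r').
\end{multline*}
A linear Brownian bridge with area ${\cal A}$ is the sum of $6r(1-r){\cal A}$ and a process independent of ${\cal A}$. Our limit therefore differs from the bridge from $y_0$ to $y_1$ only in the law of ${\cal A}$. Its density with respect to that bridge is
\[
\Delta({\cal A})=\frac{p^{(1)}_{(3-\varrho)/36}\big({\cal A}-\frac13(y_0+y_1)-\frac16n'\big)}{p^{(1)}_{1/12}\big({\cal A}-\frac12(y_0+y_1)\big)}.
\]
The minimum of the limit has no atom at $0$, so
\begin{equation}\label{Psi}
S=y_0y_1\Psi+o(1),\qquad \Psi=\frac{1-e^{-2y_0y_1}}{y_0y_1}\,E[\Delta({\cal A})],
\end{equation}
where the expectation is for the three-dimensional Bessel bridge from $y_0$ to $y_1$. Since $\Delta$ grows at most exponentially, $\Psi$ is positive and continuous up to $y_0=0$ and $y_1=0$.

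{\it Step 2.} We improve the error in (\ref{Psi}) to $o(y_0y_1)$. Fix a small $\epsilon$ and let $y_0<\epsilon$. Put $X_r=(|B_{rt}|-1)/\sqrt t$, so that $X_0\sim y_0$. Let $T$ be the first $r$ at which $X_r\in\{0,\epsilon\}$ or $r+tZ_{rt}^2=\sqrt\epsilon$. Up to $T$ the drift of $X$ is bounded, by (\ref{sde1}), and the parameters change by $O(\epsilon^{1/4})$. It\^o's formula for $X(\epsilon-X)$ gives $ET\le2\epsilon X_0$. Taking the expectations of $T+tZ_{Tt}^2$ and of $X_T$, we get
\[
P[0<X_T<\epsilon]=O(\sqrt\epsilon\,X_0),\qquad \epsilon P[X_T=\epsilon]=X_0(1+O(\epsilon)).
\]
Stop the martingale $S$ at time $Tt$ and insert (\ref{Psi}). Letting $t\to0$ and then $\epsilon\to0$ shows that the error in (\ref{Psi}) is $o(y_0)$. By symmetry it is $o(y_1)$. Repeating the argument with this error as input gives $o(y_0y_1)$.

The theorem now follows from (\ref{WS}), since $3-\varrho=2+\cos\theta+o(1)$. \qed

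\section{Estimates of two Laplace transforms}

In this section and the next, $m\le0$, $N$ is large and $z_0=k^2/2$.

\sub{4.1}{The parameters and the skew product}
For any $k>0$, the number $\phi=k\int_0^\theta d\vartheta/Q$ is given by
\begin{equation}\label{phi}
\phi+\gamma=\arccos(\cos\gamma\cos\theta),\quad \gamma=\arctan\frac\nu k;
\qquad\text{hence}\quad \cos\phi-\frac\nu k\sin\phi=\cos\theta .
\end{equation}
At $k=\ell/t$ this shows that $\phi\ge\phi_*$ is equivalent to $m\le0$. So the root of (\ref{k}) satisfies $k\ge\ell/t$, and for this root $\phi_*\le\phi\le\theta$.

H\"older's inequality and $Q\ge k$ give $\phi^3/\pi^2\le k^3V_1\le\phi$. Consequently
\begin{equation}\label{par}
{\cal N}:=k^4V_1\ge cN^3,\qquad M^8V_1\le C/N,\qquad N\le\pi M,\qquad \zeta\le N\le\zeta+\la=2M^4t .
\end{equation}
Since $b=\tan\phi_*-\phi_*$, we also have
\begin{equation}\label{VV}
V\asymp V_1\quad(x\le10),\qquad V\asymp x/k^3\quad(x\ge10).
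\end{equation}

Start $\beta$ at $\log x$, let $\tau$ be its hitting time of $0$, and put $\sigma'=\int_0^\tau e^{2\beta_s}ds$. In the clock $\int|B_s|^{-2}ds$, the process $\log|B|$ is a Brownian motion with drift $\nu$, independent of the spherical part. Removing the drift, we obtain
\begin{equation}\label{skew}
x^\nu h\,dt=E[J(\tau);\ \sigma'\in dt].
\end{equation}
The two transforms to be estimated are $G$ and
\[
R_x(w,\alpha)=E\big[e^{-w\tau-\alpha(\sigma'-\tau)}\big].
\]

\sub{4.2}{The angular transform}

\begin{Lem}\label{l3}
{\rm (i)} For complex $\Delta$ with $|\Delta|\le z_0/2$,
\[
\log\frac{G(z_0+\Delta)}{G(z_0)}=-\frac\phi k\Delta+\frac12V_1\Delta^2+O\Big(\frac{(1+\sqrt{V_1}|\Delta|)^3}{N}\Big).
\]
{\rm (ii)} For $z_0\le z\le2z_0$ and $s\in\R$, $\ |G(z+is)|\le G(z)(1+s^2/k^4)^{-c{\cal N}}$.
\end{Lem}

\begin{proof}
By continuity we may assume $\theta<\pi$. Put $\omega=2z+\nu^2$, and let $F(\vartheta;z)$ solve
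\[
F''+2\nu\cot\vartheta\,F'=\omega F,\qquad F(0)=1,\quad F'(0)=0.
\]
Then $1/F(\theta;z)$ is the Laplace transform at $\omega/2$ of the passage time of the colatitude from $0$ to $\theta$. It has the product form $F(\theta;z)=\prod_j(1+\omega/\omega_j)$, where the $\omega_j>0$ are the zonal Dirichlet eigenvalues of the cap (cf.\ \cite{K}). By the strong Markov property,
\[
G(z)=D(z)/F(\theta;z),
\]
where $D(z)=\sum_nc_n/(z+\frac12(n+\nu)^2)$, with $c_n\ge0$, is a diagonal value of the Green function of the colatitude. Clearly $|D(z+is)|\le D(z)$. Also $D'/D=O(1/z_0)$ on $[z_0/2,2z_0]$ and on the disc in (i).

Let $z>0$ and $Q_z=(2z+\nu^2/\sin^2\vartheta)^{1/2}$. The function $p=F'/F$ satisfies
\[
p'=(p_0-p)(p+\omega/p_0),\qquad p_0=Q_z-\nu\cot\vartheta .
\]
Here $p_0$ is nondecreasing, exceeds $p$ near $0$, and is at most $\sqrt\omega$ on $(0,\frac\pi2]$. Therefore $0\le p\le p_0$, and for $\vartheta\le\frac\pi2$
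\[
0\le\int_0^\vartheta(p_0-p)\le\int_0^\vartheta\frac{p'}{p+\sqrt\omega}\le\log2 .
\]
It follows that
\[
g(r):=\log\frac{F(\theta;rz_0)}{F(\theta;z_0)}-\int_0^\theta(Q_{rz_0}-Q_{z_0})\,d\vartheta=O(1)\qquad(\tfrac12\le r\le2)
\]
if $\theta\le\frac\pi2$. The same holds for $\theta>\frac\pi2$. Indeed, $G$ at the angle $\theta$ equals $G$ at the angle $\frac\pi2$ times $F(\pi-\theta)/F(\frac\pi2)$, and $Q_z$ is symmetric about $\frac\pi2$.

The integral in $g$ has second derivative $\asymp-{\cal N}$ in $r$, and derivatives of orders $3$ to $6$ that are $O({\cal N})$. By the product formula the same is true of the logarithm, with ${\cal N}$ replaced by
\[
\Sigma=\sum_jk^4/(k^2+\nu^2+\omega_j)^2.
\]
A second difference of $g$ shows that $\Sigma\asymp{\cal N}$. Thus $g=O(1)$ and $g^{(6)}=O({\cal N})$, and the Landau--Kolmogorov inequality gives $g'=O({\cal N}^{1/6})$ and $g''=O({\cal N}^{1/3})$.

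Now expand $\log F(\theta;z_0+\Delta)$ to second order. By the product formula the remainder is $O({\cal N}|\Delta/z_0|^3)$. Since $|\Delta|/z_0=2{\cal N}^{-1/2}\sqrt{V_1}|\Delta|$ and ${\cal N}^{-1/3}\le C/N$, we obtain (i).

For (ii), note that $|F(\theta;z+is)/F(\theta;z)|^2=\prod_j(1+4s^2/(\omega+\omega_j)^2)$. Apply to each factor the inequality $1+\kappa X\ge(1+X)^\kappa$, with $X=s^2/k^4$ and $\kappa=k^4/(\omega+\omega_j)^2\le1$.
\end{proof}

\sub{4.3}{The radial transform}
Put
\[
\tk=\sqrt{2\alpha},\qquad \tM=(\tk/2)^{1/3},\qquad u=\frac w{2\tM^4},\qquad \eta=\sqrt{\tk^2-2w}.
\]
The solution of $\frac12\psi''=[w+\alpha(e^{2y}-1)]\psi$ that decays at $+\infty$ is
\[
\psi(y)=\pi^{-1}\tM e^{\pi\eta/2}K_{i\eta}(\tk e^y).
\]
From now on $L=N^{1/100}$. We use the majorant
\[
A^*_\la(u)=(1+\la)^{-1/2}\big|\exp\{\tfrac23\la^3+\la u-\tfrac23(u+\la^2)^{3/2}\}\big| .
\]
In the next lemma $x\ge1$ is arbitrary and $\ell,\phi_*,b,\la$ vary with it, while $k,M,N$ are fixed.

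\begin{Lem}\label{l4}
Let $|\tk/k-1|\le1/N$, $-4\le\re u\le0$ and $|u|\le2L$. Put $\epsilon=M^{-2}$ if $\tk=k$ or $x=1$, and $\epsilon=1/N$ otherwise. Then
\begin{equation}\label{psi}
\psi(\log x)=e^{-\tk b+(\eta-\tk)\phi_*}\big[A_\la(u)+O\big(\epsilon(1+|u|)^5A^*_\la(u)\big)\big].
\end{equation}
Moreover $|A_\la(u)|\le CA^*_\la(u)$, and
\begin{equation}\label{maj}
A^*_\la(u)\le C\la^{-1/2}e^{-c|u|^{1/2}}A_0^*(u)\qquad(\la\ge1).
\end{equation}
\end{Lem}

\begin{proof}
In $K_{i\eta}(\tk x)=\frac12\int_\R e^{-\tk x\cosh r+i\eta r}dr$ substitute $\frac\pi2+ir=\phi_*+\gamma$. Since $x\sin(\phi_*+\gamma)=\ell\cos\gamma+\sin\gamma$, the bracket in (\ref{psi}) is exactly
\begin{equation}\label{int}
\frac{\tM}{2\pi i}\int\exp\big\{\tk\ell(1-\cos\gamma)+\tk(\gamma-\sin\gamma)+(\eta-\tk)\gamma\big\}d\gamma .
\end{equation}
On the other hand, $A_\la(u)=\frac1{2\pi i}\int e^{\Xi(p)}dp$ over an Airy contour, where $\Xi(p)=\frac13p^3+\la p^2-up$. We have
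\begin{equation}\label{eta}
\eta-\tk=-\tM u+O(|u|^2/M).
\end{equation}
So for bounded $\gamma=p/\tM$ the exponent in (\ref{int}) is $\Xi(p)+\Xi_1$, where
\[
|\Xi_1|\le C\epsilon\la|p|^2+CM^{-2}\big(\la|p|^4+|p|^5+|u|^2|p|\big).
\]

Let $p_0=\sqrt{u+5+\la^2}-\la$. Then $|p_0|\le C(1+|u|)/(1+\la)$ and
\[
\Xi(p_0+p)=\Xi(p_0)+5p+\sqrt{u+5+\la^2}\,p^2+\tfrac13p^3 .
\]
The value $\Xi(p_0)$ differs from the critical value $\Xi(\sqrt{u+\la^2}-\la)$ by at most $\int_0^5r|u+r+\la^2|^{-1/2}dr\le C$. Hence $|e^{\Xi(p_0)}|\asymp(1+\la)^{1/2}A^*_\la(u)$.

On the rays $p=p_0+\rho e^{\pm5\pi i/12}$, with $\Omega=(1+\la)\rho^2+\rho^3$, we have
\[
\re[\Xi(p)-\Xi(p_0)]\le5\rho-c\Omega,\qquad
|\Xi_1|\le C\epsilon(1+|u|)^5+C(\epsilon+\rho^2/M^2)\Omega .
\]
The first inequality gives $|A_\la|\le CA_\la^*$. Follow the rays up to $\rho=\rho_0M$, with $\rho_0$ a small constant. On this part the two integrals differ by the error allowed in (\ref{psi}), because $|e^{\Xi_1}-1|\le|\Xi_1|e^{|\Xi_1|}$.

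From the ends of the rays continue the $\gamma$-contour vertically. The real parts of $1-\cos\gamma$ and $\gamma-\sin\gamma$ are negative at the corners, and hence at most $-c\cosh(\im\gamma)$ on the vertical parts. So the tails of both integrals are $O(e^{-ck(1+\ell)})$. This is negligible, since $A^*_\la(u)\ge(1+\la)^{-1/2}e^{-C|u|^{3/2}}$.

Finally,
\[
\log\frac{(1+\la)^{1/2}A^*_\la(u)}{A^*_0(u)}=\re\int_0^\la\big(\sqrt{u+r^2}-r\big)^2dr ,
\]
which is bounded for bounded $u$. For large $|u|$ the argument of the integrand lies between $\arg u$ and $2\arg u$, so its real part is nonpositive. For $r\le1$ this real part is at most $2-cr|u|^{1/2}$. This proves (\ref{maj}).
\end{proof}

Put $u_0=a_1+1/N$ and $w_0=2M^4u_0$, and let $\psi_0$ be $\psi$ for $(w,\alpha)=(w_0,z_0)$. By Lemma \ref{l4}, $\psi_0>0$ on $[0,\infty)$ and $\psi_0(0)\asymp1/N$. Define $x_1>1$ by $M^2(x_1^2-1)=1$, so that $\la\ge1$ means $x\ge x_1$.

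\begin{Lem}\label{l5}
Let $w=w_0+iM^4r$ and $\alpha=z_0+is$ with $r,s$ real, and put $\hs=\sqrt V\,s$, $x'=x\vee x_1$. Then $R_{x'}(w,\alpha)=\psi(\log x')/\psi(0)$. This function is integrable in $(r,s)$, and
\[
|R_{x'}(w,\alpha)\,G(\alpha-w)|\le C\,R_{x'}(w_0,z_0)\,G(z_0-w_0)\,e^{-c|r|^{1/3}-c|\hs|^{1/3}} .
\]
\end{Lem}

\begin{proof}
The ratio $g=\psi/\psi_0$ satisfies
\[
(\psi_0^2g')'=iU\psi_0^2g,\qquad U(y)=2M^4r+2s(e^{2y}-1).
\]
Multiply by $\bar g$, integrate over $[y,\infty)$ and take real parts. We find that $g$ has no zero and that
\[
-(\log|g|)'(y)={\cal E}(y):=\frac1{|\psi(y)|^2}\int_y^\infty\psi_0^2|g'|^2 .
\]
In particular $g$ is bounded. The diffusion with drift $\psi_0'/\psi_0$ reaches $0$ almost surely, since $\int^\infty\psi_0^{-2}=\infty$. The Feynman--Kac formula for this diffusion gives the expression for $R_{x'}$. Hence
\[
|R_{x'}(w,\alpha)|=R_{x'}(w_0,z_0)\exp\Big\{-\int_0^{\log x'}{\cal E}(y)dy\Big\}.
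\]

Suppose that on $[y,y+\rho]$ the function $\psi_0$ varies by a bounded factor and $|U|\ge U_*>0$. We claim that
\begin{equation}\label{en}
{\cal E}(y)\ge c\min\{1/\rho,\ U_*^2\rho^3\}.
\end{equation}
Normalize $g(y)=\psi_0(y)=1$. If $\rho{\cal E}(y)$ is small, then $|g-1|\le\frac12$ on the interval. Testing the equation against the tent function $\chi$ of height $1$ on that interval gives
\[
cU_*\rho\le\Big|\int U\psi_0^2g\chi\Big|=\Big|\int\psi_0^2g'\chi'\Big|\le C({\cal E}(y)/\rho)^{1/2},
\]
which proves (\ref{en}).

The interval where $\frac12\le M^2(e^{2y}-1)\le1$ has length $\asymp M^{-2}$, and $\psi_0\asymp1$ on it. On a subinterval of comparable length, $|U|\ge cM^4\kappa$ with $\kappa=|r|+|s|/k^2$. If $\kappa\ge1$, the choice $\rho=cM^{-2}\kappa^{-1/2}$ gives $\int{\cal E}\ge c\kappa^{1/2}$. This proves integrability. There are now three cases, in each of which we use (\ref{VV}).

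If $x\ge10$, consider $[\log x-1,\log x]$. By (\ref{psi}), $\psi_0$ varies there by a bounded factor over lengths $\rho=1/(kx)$. Also $|U|\ge c|s|x^2$ on a subinterval of length $\asymp1$. So (\ref{en}) supplies a further factor $\exp(-c\min\{\hs^2,k^4V\})$.

If $x<10$ and $M^4|r|\le|s|/2$, Lemma \ref{l3}(ii) supplies the same factor.

If $x<10$ and $M^4|r|>|s|/2$, then $|r|\ge c|\hs|$ by (\ref{par}), and no further factor is needed.

The lemma follows, since $|s/k^2|^{1/2}+\min\{\hs^2,k^4V\}\ge|\hs|^{1/3}-1$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Write $A=A_\la(a_1)$, so that $A\asymp\la^2\wedge\la^{-1/2}$. We call a term negligible if it is $O(1/N)$ times
\[
M^4V^{-1/2}G(z_0)\,e^{z_0t-kb}A\,e^{a_1\zeta}.
\]
By (\ref{fPhi}), this is the order of $x^\nu$ times the leading term of (\ref{sh}).

\medskip
{\it Step 1: paths that stay close to the sphere.} Suppose $\la<1$, and consider the part of (\ref{skew}) coming from paths of $\beta$ that do not reach $\log x_1$ before $\tau$. Since $\tau\le\sigma'=t$, Fourier inversion and Lemma \ref{l3}(ii) give
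\[
J(\tau)\le CV_1^{-1/2}G(z_0)e^{z_0t}.
\]
The variable $\sigma'$ is the passage time to $1$ of a two-dimensional Bessel process. By Girsanov's formula, its density on our event is at most $e^{t/8}$ times the corresponding exit density of linear Brownian motion from $(1,x_1)$. We have $cM^{-2}\le x_1-1\le\frac12M^{-2}$, so the sine series bounds this by
\[
C\la^2M^4e^{t/8-2\pi^2M^4t}\le C\la^2M^4e^{-9\zeta}.
\]
Here $\zeta\ge N-1$ and $kb\le C$, so this part is negligible.

The remaining paths have transform $\hat R=\Pi\,R_{x_1}$, where $\Pi$ is the transform for the passage from $\log x$ to $\log x_1$ before $0$. Explicitly $\Pi=\chi(\log x)/\chi(\log x_1)$, where $\chi$ solves the equation of $\psi$ with $\chi(0)=0$. For $\re w>-8M^4$ and $\re\alpha>0$ the function $\Pi$ is analytic, and
\begin{equation}\label{Pi}
|\Pi|\le\frac{\sin(4M^2\log x)}{\sin(4M^2\log x_1)}\le C\la^2 .
\end{equation}
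If $\la\ge1$ we simply put $\hat R=R_x$.

\medskip
{\it Step 2: inversion and truncation.} By Lemma \ref{l5} we may invert $\hat R$ to get the joint density of $(\tau,\sigma'-\tau)$. Insert it in (\ref{skew}) and integrate over $\tau$. Up to a negligible term,
\begin{equation}\label{inv}
x^\nu h=\frac1{2\pi}\int_\R ds\;\frac1{2\pi i}\int_{\re w=w_0}e^{\alpha t}\,G(\alpha-w)\,\hat R(w,\alpha)\,dw,\qquad \alpha=z_0+is .
\end{equation}
Lemma \ref{l3}(i) gives $G(z_0-w_0)\le CG(z_0)e^{w_0\phi/k}$. Together with Lemmas \ref{l4} and \ref{l5} and (\ref{Pi}), this bounds the integrand by
\[
CN\,G(z_0)\,e^{z_0t-kb}A\,e^{u_0\zeta}\,e^{-c|r|^{1/3}-c|\hs|^{1/3}}.
\]
Since $u_0\zeta\le a_1\zeta+1$, we may restrict (\ref{inv}) to $|r|\le L$ and $|\hs|\le L$.

In this range $|s|/k^2\le C|\hs|N^{-3/2}$ by (\ref{par}), so $|\tk/k-1|\le1/N$. For fixed $s$ we change the variable from $w$ to $u$. The path becomes a segment on which $\re u=u_0+o(1/N)$, with end points at heights close to $\pm L/2$.

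\medskip
{\it Step 3: the integrand.} In the rectangle $-3\le\re u\le-2$, $|\im u|\le L$, write
\[
\hat R=e^{-\tk b-w\phi_*/\tk}\,{\cal R}(u).
\]
The function ${\cal R}$ is meromorphic there and has the following properties.
\begin{itemize}
\item[(a)] Its only pole is a simple one at $u_1=a_1+O(M^{-2})$, with residue $(1+O(1/N))A/\Ai'(a_1)$.
\item[(b)] If $|u-a_1|\ge\frac12$, then $|{\cal R}(u)|\le CAe^{-c|u|^{1/2}}$.
\item[(c)] If $|u-a_1|\ge\frac12$ and $\la\ge N/2$, then ${\cal R}(u)=[1+O((1+|u|)^6/N)]\,A/\Ai(u)$.
\end{itemize}

To see this, apply (\ref{psi}) with $x=1$ to the denominator $\psi(0)$. Away from $a_1$ we have $|\Ai(u)|\ge c(1+|u|)^{-1/4}A_0^*(u)$. Rouch\'e's theorem locates $u_1$, and Cauchy's estimate gives $\partial_u\psi(0)=\Ai'(a_1)+O(M^{-2})$ there. For $\la\ge1$, properties (a) and (b) now follow from (\ref{psi}), (\ref{maj}) and (\ref{eta}). For (c) use in addition $A_\la(u)=(4\pi\la)^{-1/2}[1+O((1+|u|)^2/\la)]$.

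For $\la<1$, ${\cal R}$ is the corresponding function for $x_1$ multiplied by
\[
\Pi\,\exp\big\{\tfrac23(\la^3-1)+(\la-1)u+O((1+|u|)/N)\big\}.
\]
So (b) follows from (\ref{Pi}). At $u=u_1$, in the variable $y'=2M^2y\in[0,1]$, the equation for $\chi$ is $\chi''=(a_1+y'+O(1/N))\chi$. Hence
\[
\Pi=(1+O(1/N))\,\Ai(a_1+\la^2)/\Ai(a_1+1),
\]
which gives (a).

The other factors of the integrand are expanded by Lemma \ref{l3}(i), with $\Delta=is-w$, and by
\begin{align*}
\tk b&=kb+isb/k+bs^2/2k^3+O(|\hs|^3/N),\\
w\phi/k-w\phi_*/\tk&=Mu\big[\phi\,(\tk/k)^{4/3}-\phi_*(\tk/k)^{1/3}\big],\\
\tfrac12V_1(is-w)^2&=-\tfrac12V_1s^2-2iV_1\tM^4su+O(|u|^2/N).
\end{align*}
The terms linear in $s$ and free of $u$ cancel, because $t=(b+\phi)/k$. By (\ref{par}) the coefficient of $\hs u$ is $i\varkappa$ with $\varkappa=O(N^{-1/2})$. Thus $e^{\alpha t}G(\alpha-w)\hat R\,dw$ equals $2M^4G(z_0)e^{z_0t-kb}$ times
\begin{equation}\label{exp}
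e^{-\hs^2/2+\zeta u}\Big[1+i\varkappa\hs u+O\Big(\frac{(1+|\hs|+|u|)^4}N\Big)\Big]{\cal R}(u)\,du .
\end{equation}

{\it Step 4: the residue.} Move the segment across $u_1$ to $\re u=-3$. The horizontal pieces are negligible by (b). The residue is given by (a), together with $\zeta(u_1-a_1)=O(1/N)$.

If $\zeta\ge N/2$, the integral on $\re u=-3$ is negligible by (b), and so are the corresponding parts of $Af(\zeta)$ and $Af'(\zeta)$. If $\zeta<N/2$, then $\la\ge N/2$ by (\ref{par}), and we use (c) on that line. In both cases $(2\pi i)^{-1}$ times the integral of (\ref{exp}) is
\[
Ae^{-\hs^2/2}\big[f(\zeta)+i\varkappa\hs f'(\zeta)+O\big((1+|\hs|)^4e^{a_1\zeta}/N\big)\big].
\]
Integrate this against $ds/2\pi$ over $|\hs|\le L$. The odd term vanishes, and we are left with $(2\pi V)^{-1/2}Af(\zeta)(1+O(1/N))$. This proves (\ref{sh}). \qed

\section{Proofs of the Corollaries}

\sub{6.1}{Proof of Corollary \ref{c1}}
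We use throughout that $m\ge\nu-2v$.

(i) Here constants may depend on the sequence. Suppose that $m\ge0$ and $\e\ge c$ along a subsequence. Then $\mu\le C(1+\sqrt v)$, so $d+v\to\infty$ forces $v\to\infty$. From $\La\le C\sqrt v$ we get $\ell^2/x^2\le Cv^{-1/2}$. Hence $x\to1$, $t\to0$, $\ell^2\le C\sqrt t$ and $m\le C/\sqrt t$.

Suppose instead that $m\le0$ and $N\le C$. Again $v\to\infty$. We have $k\phi^3\le C$, $kt\ge\ell\vee\phi$ and $\phi\ge\ell/x$. These give $v(\ell/x)^4\le C$ and $\phi^4\le Ct$. So $x\to1$, $t\to0$ and $\ell^2\le C\sqrt t$. By (\ref{phi}) and the inequality $x\sin\phi\le\ell+\phi-\phi_*=kt$,
\[
0\le-mt=1-x\cos\phi-\nu t\Big(1-\frac{x\sin\phi}{kt}\Big)\le\frac{\phi^2}2\le C\sqrt t .
\]
In both cases Theorem \ref{t3} applies.

(ii) Let $x\ge x_0$. If $m\ge0$, then $\La\asymp v^{2/3}$ and $\mu\ge c(d+v)^{2/3}$, so $\e\le C(d+v)^{-1/3}$. If $m\le0$, then $\nu\le2v$ and $N\ge cv^{1/3}$. This proves the error bound.

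To see that it is exact, let $d=2$, fix $\theta\in(\frac\pi2,\pi)$ and a large $v$, and let $t\to\infty$. Then $k\to v$, $V\to\infty$ and $\zeta\asymp N\asymp M$. In Section 5 everything except the residue has relative size $O(M^{-2})$, and $\tk\to v$ uniformly for $|\hs|\le L$. Let $\eta_1$ be the zero of $K_{i\eta}(v)$ that corresponds to $u_1$. The angle enters the residue of (\ref{inv}) only through $G(\alpha-w)\to G(\eta_1^2/2)$, and here
\[
G(\eta^2/2)=\frac{\cosh\eta(\pi-\theta)}{\eta\sinh\pi\eta}.
\]
So for large $t$ the ratio of $h$ to the leading term of (\ref{sh}) is
\[
C(v)\exp\{-(\eta_1-v+a_1M_v)\theta\}\,[1+O(M_v^{-2})],
\]
with $C(v)$ independent of $\theta$.

Now keep the term of fifth order in (\ref{int}) with $\ell=0$. This gives $\Ai+\Ai^{(5)}/(60M_v^2)+O(M_v^{-4})$, evaluated at $(v-\eta)/M_v$. Since $\Ai^{(5)}(a_1)=a_1^2\Ai'(a_1)$,
\[
\eta_1=v-a_1M_v+\frac{a_1^2}{60M_v}+O(M_v^{-3}).
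\]
Hence the ratio cannot be $1+o(1/M_v)$ at two different angles. \qed

\sub{6.2}{Proof of Corollary \ref{c2}}
Constants may now depend on $d$. We have $x\ge v$ and $m=v\cos\theta+O(1)$. The signs of $m$ and $-\delta$ can differ only when $\delta=O(1/v)$, and there the two expressions in the corollary agree within the stated error. So we may distinguish cases by the sign of $m$.

If $m\ge0$, then $\La=2M_v^2(1+O(v^{-2}))$ and $m/\La=M_v\cos\theta+O(M_v^{-2})$. The ratio $\Phi'/\Phi$ is bounded on $[-1,\infty)$, by the monotonicity noted after Theorem C. Dividing the formula of Theorem \ref{t1} by that of Theorem B gives the first expression.

If $m\le0$, then (\ref{phi}) gives $\phi=\theta+O(1/v)$. Hence $k=v+O(1)$ and $\zeta=M_v\delta+O(M_v^{-2})$. Also $V=tk^{-2}(1+O(1/v))$, and so
\[
\frac{2M^4A_\la(a_1)}{\sqrt{2\pi V}}=\frac{kM_v^2}{2\pi t}\,[1+O(1/v)].
\]
Since $b+\theta=x+\delta+1/(2x)+O(x^{-3})$,
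\[
\frac{k^2t}2-k(b+\theta)=-\frac{(b+\theta)^2}{2t}+O(v^{-2})
=-\frac{(x-1)^2}{2t}-v(1+\delta)-\frac{\delta^2}{2t}+O(1/v).
\]
The function ${}_2F_1$ in (\ref{G}) is a conical function. With $\vartheta=\pi-\theta\le\frac34\pi$, it equals
\[
\Gamma(\nu+\tfrac12)\Big(\frac\vartheta{\sin\vartheta}\Big)^\nu\Big(\frac2{k\vartheta}\Big)^{\nu-1/2}I_{\nu-1/2}(k\vartheta)\,[1+O(1/k)]
\]
uniformly in $\vartheta$ (\cite[\S14.20]{DL}; for $\nu=0$ there is no error). With Stirling's formula this gives
\[
k\,G(k^2/2)\,e^{k\theta}=\Big(\frac v{2\pi\sin\theta}\Big)^\nu I(v\vartheta)\,[1+O(1/v)].
\]
Substitute these relations in (\ref{sh}), note that $f'/f$ is bounded on $[-1,\infty)$, and divide by the formula of Theorem B. The second expression results. \qed

\end{document}
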